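# The deficit in the Makai inequality: two-sided estimates and the sharp second term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pisante and Prinari proved a sharp lower bound for the Poincaré–Sobolev constants $\lambda_{p,q}$ of a convex set in terms of its perimeter and volume. We determine the deficit in their inequality up to constant factors, for every convex set, in every dimension and for all $1\le q<p<\infty$. This gives remainder terms of optimal order and a necessary and sufficient condition for a sequence to be optimizing. The optimal order changes at $p=3/2$. For $p>3/2$ we also find the exact coefficient of the second term.

## 1. Introduction

Let $N\ge2$ and $1\le q<p<\infty$, and put $\beta=pq/(p-q)$ and $a=p/(p-q)$. Let $\Omega\subset\mathbb R^N$ be a bounded convex open set with volume $V$, perimeter $P$, inradius $r$, outer normal $\nu$ and distance to the boundary $d$. Set
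$$\lambda_{p,q}(\Omega)=\inf_{0\ne u\in C_c^\infty(\Omega)}\frac{\|\nabla u\|_p^p}{\|u\|_q^p},\qquad \mathcal F(\Omega)=\lambda_{p,q}(\Omega)\Big(\frac{V^{1+1/\beta}}{P}\Big)^p,\qquad R=\frac{NV}{P}.$$
One has $R/N\le r\le R$, and the sets with $r=R$ are the *tangential bodies*. We write $\pi_{p,q}=\lambda_{p,q}((0,1))^{1/p}$, and $\omega_{N-1}$ for the volume of the unit ball of $\mathbb R^{N-1}$. Unless stated otherwise, the constants $C$ and those implicit in $\lesssim$ and $\asymp$ depend only on $N,p,q$.

### Known results

Pisante and Prinari [PP] proved the sharp inequality
$$\mathcal F(\Omega)\ge K:=\Big(\frac{\pi_{p,q}}{2N}\Big)^p\left[\frac1{\beta+1}\binom{N+\beta}{N}\right]^{p/\beta}.\tag{1.1}$$
It extends planar results of Makai [M] and of Fragalà, Gazzola and Lamboley [FGL], and it uses an inequality of Prinari and Zagati [PZ]. In the other direction, Brasco [B] proved that $\mathcal F\le(\pi_{p,q}/2)^p$.

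Amato, Gavitone and Sannipoli [AGS] independently proved (1.1) in the torsion case $(p,q)=(2,1)$, and studied its stability in that case. They bound the deficit below by an explicit multiple of $(1-r/R)^N$. By a non-quantitative compactness argument, they also show that width/diameter tends to $0$ along optimizing sequences. Neither paper gives a remainder term that is positive on tangential bodies.

### New results

For $0<\rho\le1$ define
$$\phi_p(\rho)=\begin{cases}\rho^2,&p>3/2,\\ \rho^2(1+|\log\rho|),&p=3/2,\\ \rho^{2p-1},&1<p<3/2,\end{cases}$$
and put $\phi_p(0)=0$. We use two geometric quantities:
$$G(\Omega)=1-\frac{N+1}{RV}\int_\Omega d\,dx,\qquad E_p(\Omega)=\min_{|e|=1}\frac1P\int_{\partial\Omega}\phi_p\Big(\sqrt{1-(\nu\cdot e)^2}\Big)\,d\mathcal H^{N-1}.$$
The first is nonnegative and vanishes exactly on tangential bodies (Lemma 4). The second measures the tilt of $\partial\Omega$ relative to a hyperplane.

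**Theorem 1.** *For every bounded convex open set $\Omega$,*
$$\frac{\mathcal F(\Omega)}K-1\asymp G(\Omega)+E_p(\Omega).$$

Let $a_1\le\dots\le a_N$ be the semiaxes of the John ellipsoid of $\Omega$, and put
$$\theta(\Omega)=\frac{a_1}{a_2},\qquad \varepsilon(\Omega)=\frac{NV}{P}\Big(\frac{2\omega_{N-1}}{P}\Big)^{1/(N-1)}\in(0,1).$$
Thus $\varepsilon$ is a normalized isoperimetric ratio.

**Corollary 2.** *For every bounded convex open set $\Omega$,*
$$\Big(1-\frac rR\Big)^N+\phi_p(\theta)\ \lesssim\ \frac{\mathcal F(\Omega)}K-1\ \lesssim\ \Big(1-\frac rR\Big)+\theta.\tag{1.2}$$
*Hence $\mathcal F\to K$ along a sequence if and only if $r/R\to1$ and $\theta\to0$. Moreover, there is $c_0=c_0(N,p,q)>0$ such that*
$$\lambda_{p,q}(\Omega)\ge K\big(1+c_0\,\phi_p(\varepsilon(\Omega))\big)\Big(\frac{P}{V^{1-\frac1p+\frac1q}}\Big)^p.\tag{1.3}$$
*The exponent $N$ in (1.2) cannot be lowered. In neither (1.2) nor (1.3) can $\phi_p$ be replaced by a function of larger order at $0$.*

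For $N\ge3$, needle-like cones are tangential and have width/diameter tending to $0$, but $\theta\asymp1$. So the necessary conditions of [AGS] are not sufficient.

Let $w$ be the positive solution of $-(|w'|^{p-2}w')'=w^{q-1}$ on $(0,2)$ with $w(0)=w(2)=0$. Put
$$\kappa=\int_0^1(w')^p\,d\tau,\qquad J=\int_0^1(w')^{p-2}\big(aw+(1-\tau)w'\big)^2d\tau .$$
The integral $J$ is finite exactly when $p>3/2$.

**Theorem 3.** *If $p>3/2$, then as $\varepsilon\to0$,*
$$\inf\{\mathcal F(\Omega):\varepsilon(\Omega)=\varepsilon\}=K\big(1+\Lambda\varepsilon^2+o(\varepsilon^2)\big),\qquad \Lambda=\frac p2\Big(\frac J\kappa-1\Big)>0.$$

For $q=1$ one has $w'=(1-\tau)^{1/(p-1)}$ and $aw+(1-\tau)w'=1$, so $\Lambda=p/(2p-3)$. For example, Makai's inequality for the torsional rigidity $T=1/\lambda_{2,1}$ of planar convex sets becomes
$$\frac{TP^2}{V^3}\le\frac23\Big(1-(128+o(1))\frac{V^2}{P^4}\Big)\qquad\text{as }V/P^2\to0,$$
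and $128$ is best possible.

The constants in Theorem 1 and Corollary 2 are not computed, and the endpoint $q=p$ is not treated.

**Method.** As in [M, PZ], we decompose a polytope into segments normal to its facets. A classical Weierstrass field of extremals turns this decomposition into an exact formula for the deficit. The main step, in Section 4, is a nonlinear version, on the level sets of $d$, of the "tilt is controlled by height" estimate from Allard's regularity theory [A].

## 2. Inner parallel sets

All statements are scale invariant. Except in explicit examples we normalize $R=1$, so that $P=NV$ and $1/N\le r\le1$.

We replace $\phi_p$ by the convex increasing function
$$\Phi(\rho)=\int_0^1\big(\sqrt{m^2+\rho^2}-m\big)m^{2p-3}\,dm .$$
For $0<\rho\le 1$,
$$\Phi(\rho)\asymp\int_0^1\frac{\rho^2m^{2p-3}}{m+\rho}\,dm\asymp\rho^{2p-1}+\rho^2\int_\rho^1m^{2p-4}dm\asymp\phi_p(\rho).\tag{2.1}$$
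In particular $\rho^2\lesssim\Phi(\rho)\lesssim\rho$.

Write $x=(x',x_N)$ in any orthonormal coordinates, and let $\Omega_t=\{d>t\}$. For $0\le t\le1$ set
$$X(t)=\int_{\partial\Omega_t}\Phi(|\nu'|)\,d\mathcal H^{N-1},\qquad \Delta(t)=(1-t)^N-\frac{|\Omega_t|}V,\qquad M=\max_{[0,1]}\Delta .$$
For $\alpha\in\{1,\beta\}$ put
$$G_\alpha=1-\binom{N+\alpha}N\frac1V\int_\Omega d^\alpha=\binom{N+\alpha}N\int_0^1\alpha t^{\alpha-1}\Delta(t)\,dt,$$
so that $G_1=G$.

**Lemma 4.**

(a) *$\Delta\ge0$, $\ G_\beta\asymp G\asymp M$, and $(1-r)^N\lesssim G\le1-r$.*

(b) *$X(0)\lesssim X(1/4)+GP$.*

*Proof.* Since $d$ is concave, $\Omega_{(s+t)/2}\supset\frac12(\Omega_s+\Omega_t)$. For any norm $\mathcal N$, the integral $\int_{\partial\Omega_t}\mathcal N(\nu)$ is a multiple of a mixed volume containing $N-1$ copies of $\Omega_t$. The general Brunn–Minkowski theorem [S, Theorem 7.4.5] therefore shows that
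$$|\Omega_t|^{1/N}\quad\text{and}\quad\Big(\int_{\partial\Omega_t}\mathcal N(\nu)\Big)^{1/(N-1)}\quad\text{are concave on }[0,r).\tag{2.2}$$

Thus $k(t)=1-t-(|\Omega_t|/V)^{1/N}$ is convex on $[0,r]$, with $k(0)=k'(0)=0$. So $k$ is nonnegative and nondecreasing, and $\Delta\ge0$. Concavity also gives $|\Omega_t|\ge(1-t/r)^NV$, whence $G\le1-r$. Clearly $G_\alpha\lesssim M$ and $M\ge\Delta(r)=(1-r)^N$.

If $r\le3/4$, then $\Delta=(1-t)^N$ on $[3/4,1]$. Hence $G_\alpha\asymp M\asymp1$ and all claims follow. Assume now $r>3/4$, and put
$$\ell(t)=(P(\Omega_t)/P)^{1/(N-1)}\le1,\qquad j(t)=\ell(t)-(1-t).$$
The function $j$ is concave and $j(0)=0$, so $j(t)/t$ is nonincreasing. On $(0,r)$,
$$\Delta'=N\big(\ell^{N-1}-(1-t)^{N-1}\big)=b\,j,$$
where $0<b\lesssim1$, and $b\gtrsim1$ on $(0,3/4]$.

(a) Choose $t^*\le r$ with $\Delta(t^*)=M$, and let $t\in[1/4,1/2]$. If $t^*\le t$, then
$$M\le Nk(t^*)\le Nk(t)\lesssim\Delta(t).$$
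If $t^*>t$, then $j\ge0$ on $[0,t^*)$, because once $j$ is negative it stays negative. Hence
$$M\lesssim\int_0^{t^*}j\le16\int_0^tj\lesssim\Delta(t).$$
So $\Delta\gtrsim M$ on $[1/4,1/2]$, which gives $G_\alpha\gtrsim M$.

(b) If $j(1/4)>0$, then $j(t)\ge4t\,j(1/4)$ on $[0,1/4]$, so $j(1/4)\lesssim\Delta(1/4)\le M$. If $j(1/2)<0$, then $j\le j(1/2)$ on $[1/2,3/4]$, so $-j(1/2)\lesssim\Delta(1/2)-\Delta(3/4)\le M$. In all cases,
$$2\ell(1/4)-\ell(0)-\ell(1/2)\le CM.\tag{2.3}$$
The norm
$$\mathcal N(\xi)=(2p-1)\int_0^1\sqrt{m^2|\xi|^2+|\xi'|^2}\;m^{2p-3}\,dm$$
equals $1+(2p-1)\Phi(|\xi'|)$ on the unit sphere. By (2.2), the function $\tilde\ell=(\ell^{N-1}+(2p-1)X/P)^{1/(N-1)}$ is concave. Together with (2.3), this gives
$$(\tilde\ell-\ell)(0)+(\tilde\ell-\ell)(1/2)\le2(\tilde\ell-\ell)(1/4)+CM.$$
On $[0,1/2]$ we have $\ell\ge1-t/r\ge1/3$, so $\tilde\ell-\ell\asymp X/P$ there. This proves (b). ∎

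## 3. An exact formula for the deficit

We use standard facts about the one-dimensional problem (see [DM]). The function $w$ is unique, $C^1$, concave and symmetric about $1$, and it is extremal for $\lambda_{p,q}((0,2))$. Integrating its equation gives
$$w'(\tau)\asymp(1-\tau)^{1/(p-1)}\ \text{ on }[0,1],\qquad \int_0^1w^q=\kappa,\qquad \tfrac{p-1}p|w'|^p+\tfrac1qw^q\equiv H$$
for a constant $H$. Consequently $H=\kappa(\beta+1)/\beta$ and, by scaling, $\kappa=(2/\pi_{p,q})^\beta$.

Let $L(v,z)=\frac1p|z|^p-\frac1qv^q$, and define
$$\mathcal D(u)=\int_\Omega\big(L(u,\nabla u)+Hd^\beta\big)dx,\qquad\mathcal D=\inf_{0\le u\in C_c^\infty(\Omega)}\mathcal D(u).$$
By density, nonnegative Lipschitz functions vanishing on $\partial\Omega$ are also admissible. Optimizing over multiples of $u$ gives $\inf\int L(u,\nabla u)=-\frac1\beta\lambda_{p,q}^{-\beta/p}$. Inserting the value of $K$, we obtain
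$$1-\Big(\frac K{\mathcal F}\Big)^{\beta/p}=G_\beta+\frac{\mathcal D}{H_0V},\qquad H_0=H\binom{N+\beta}N^{-1}.\tag{3.1}$$

### The field of extremals

Put $W(c,t)=c^aw(t/c)$ for $0\le t\le2c$. Note that $aq=(a-1)p=\beta$, and that each $W(c,\cdot)$ solves the same equation as $w$. Write $\tau=t/c$. For $t>0$, concavity of $w$ and $a>1$ give
$$W_c=c^{a-1}(aw-\tau w')>0.$$
Hence $c\mapsto W(c,t)$ is a $C^1$ diffeomorphism of $[t/2,\infty)$ onto $[0,\infty)$. For $t>0$ and $v=W(c,t)\ge 0$ we may therefore define
$$m(t,v)=W_t(c,t),\qquad\sigma=|m|^{p-2}m,\qquad B(t,v)=\int_{W(t,t)}^v\sigma(t,\tilde v)\,d\tilde v,\qquad s=\min(\sigma_+,1).$$
Since $\sigma$ has the sign of $v-W(t,t)$, we have $B\ge0$. Let $I=[1/16,1/8]$.

**Lemma 5.** *Let $0\le u\in C_c^\infty(\Omega)$. Consider a segment $y+t\xi$, $0\le t\le l$, with $y\in\partial\Omega$ and $|\xi|=1$. Along it, evaluate $m$ and $\sigma$ at $(t,u)$, and put*
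$$z=\nabla u-m\xi,\qquad Q=\tfrac1p|\nabla u|^p-\tfrac1p|m|^p-\sigma\,\xi\cdot z,\qquad\mathcal D_y=\int_0^l\big(L(u,\nabla u)+Ht^\beta\big)dt.$$

(a) *$Q\gtrsim(|m|+|z|)^{p-2}|z|^2$, and $\mathcal D_y=\int_0^lQ\,dt+B(l,u(y+l\xi))\ge0$.*

(b) *On the set $\{(t,v):t\in I,\ 0\le\sigma\le1\}$, the function $\sigma$ is $C^1$, and*
$$v\asymp1,\qquad\sigma_v\asymp1,\qquad\sigma_t+m\sigma_v=-v^{q-1}.$$
*Moreover $B\gtrsim s^2$ for all $t\in I$ and $v\ge0$.*

(c) *If $l$ stays in a compact subset of $(0,\infty)$ and $\mathcal D_y\to0$, then $\sup_{0\le t\le l}|u(y+t\xi)-W(l,t)|\to0$.*

*Proof.* (a) The bound on $Q$ is the standard convexity inequality for $|\cdot|^p$. Let $\varphi=|w'|^{p-2}w'$. Differentiating in $\tau$ verifies that
$$\mathcal A(\tau):=\int_0^\tau L(w,w')=\frac{aw\varphi-H\tau}{\beta+1}.$$
Define the $C^1$ function $S$ by $S(t,W(c,t))=c^{\beta+1}\mathcal A(t/c)$. Differentiating in $c$ and using $H+L(w,w')=\varphi w'$, we get
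$$S_vW_c=c^\beta\varphi\,(aw-\tau w')=\sigma W_c,$$
so $S_v=\sigma$. Differentiating in $t$ gives $S_t+\sigma m=L(v,m)$. Hence along the segment
$$L(u,\nabla u)=Q+\frac d{dt}S(t,u).$$
Now integrate. We have $S(t,0)\to0$ as $t\to0$, and $S+Ht^{\beta+1}/(\beta+1)=B$ because $\mathcal A(1)=-H/(\beta+1)$.

(b) We have $\sigma=c^{(a-1)(p-1)}\varphi(t/c)$ and $\varphi'=-w^{q-1}$. For $c\ge t$, this expression has a strictly positive continuous $c$-derivative, and it tends to $\infty$ with $c$. So the set in question is compact, and $v$ and $\sigma_v$ are positive on it. The identity is the differential equation for $W(c,\cdot)$. Finally, $\sigma_v\lesssim1$ gives $B\gtrsim s^2$.

(c) Rescale to $l=1$ and discard the derivatives of $u$ orthogonal to $\xi$. The restrictions of $u$ then form a minimizing sequence for $\int_0^1L(v,v')$ among $v\ge0$ with $v(0)=0$. Such a sequence is bounded in $W^{1,p}$, and hence subconverges uniformly to a minimizer. A minimizer is nonzero and solves the equation for $w$ with $v'(1)=0$, so it equals $w$. ∎

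### Polytopes

The quantities $\mathcal F$, $G$, $E_p$ and $\varepsilon$ are continuous under Hausdorff convergence to a convex body. For $E_p$ this follows from the weak continuity of surface area measures. It therefore suffices to prove Theorem 1 for polytopes.

A polytope splits into convex cells, one for each facet. On each cell $d$ is affine and $\xi:=\nabla d$ is the inner normal of the facet. The cell is the union of the *rays* $y+t\xi$, $0\le t\le l(y)\le1$, with $y$ in the facet, and $d=t$ along each ray. We write $\rho=|\xi'|$.

Let $\Sigma$ be the union of the interfaces between cells. At almost every point of $\Sigma$ exactly two cells meet, with gradients $\xi$ and $\xi^*$. The outer normal of the first is $n=(\xi-\xi^*)/|\xi-\xi^*|$. Projection of the interface onto either facet has Jacobian $n\cdot\xi=|\xi-\xi^*|/2$. Integrating Lemma 5(a) over all rays gives
$$\mathcal D(u)=\int_{\partial\Omega}\mathcal D_y\,d\mathcal H^{N-1}=\int_\Omega Q\,dx+\int_\Sigma B(d,u)\,|\xi-\xi^*|\,d\mathcal H^{N-1}.\tag{3.2}$$
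In particular $\mathcal D\ge0$, and (3.1) recovers (1.1).

## 4. The deficit controls the tilt

**Proposition 6.** *Let $\Omega$ be a polytope whose John ellipsoid is centred at $0$ and has its shortest axis along $e_N$. Then $X(0)\lesssim\mathcal D+GP$.*

*Proof.* By John's theorem, $|x_N|\le Na_1\le N$ on $\Omega$. Fix $0\le u\in C_c^\infty(\Omega)$. Put
$$U=\{1/16<d<1/8\},\qquad s=s(d,u),\qquad U'=U\cap\{0<s<1\}.$$
The function $s$ is Lipschitz on $U$, and $\nabla s=1_{U'}(\sigma_t\xi+\sigma_v\nabla u)$ almost everywhere.

For $s\in[0,1]$ and $\rho\in(0,1]$ define
$$f(s,\rho)=\frac{s\rho}{s^{1/(p-1)}+\rho},\qquad\Psi(s,\rho)=\int_0^sf(\tilde s,\rho)\,d\tilde s,$$
and let both vanish for $\rho=0$. We have $0\le\rho f_\rho\le f\le s$, and $f/s$ is nonincreasing in $s$. Using (2.1) with the substitution $\tilde s=m^{p-1}$, we obtain
$$0\le\rho\Psi_\rho\le\Psi\le s^2,\qquad\rho\Psi(1,\rho)\asymp\Phi(\rho),\qquad\rho\Psi(s,\rho)\gtrsim s^2\Phi(\rho).\tag{4.1}$$

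**Step 1: a vector field tangent to the level sets of $d$.** On $U$ let
$$Z=h\,\Psi(s,\rho)\,\chi,\qquad h=x_N+2N\xi_N,\qquad\chi=\Big(-\xi_N\frac{\xi'}\rho,\ \rho\Big),$$
with $Z=0$ where $\rho=0$. In each cell, $\chi$ is a constant unit vector orthogonal to $\xi$. Hence inside the cells
$$\operatorname{div}Z=\rho\Psi+1_{U'}\,hf\sigma_v\,\chi\cdot z.\tag{4.2}$$

We claim that the two traces $Z,Z^*$ on $\Sigma\cap U$ satisfy
$$(Z-Z^*)\cdot(\xi-\xi^*)\le Cs^2|\xi-\xi^*|^2.\tag{4.3}$$
To see this, fix $x$ and $s$ and regard $Z$ as a function of $\xi\in\mathbb S^{N-1}$. With $b=\Psi\xi'/\rho$ and $k=h\xi_N=k_+-k_-$,
$$Z=(-k_+b,\,0)+(k_-b,\,h\rho\Psi).$$
Since $|x_N|\le N$, the function $k_-$ vanishes when $|\xi_N|\ge1/2$. So it is supported where $\rho\ge\sqrt3/2$. By (4.1), the second summand is therefore $Cs^2$-Lipschitz in $\xi$.

For the first summand, note that $b$ is the gradient of a convex function of $\xi'$, because $\Psi$ is nonnegative and nondecreasing in $\rho$. Thus $(b-b^*)\cdot(\xi-\xi^*)'\ge0$, and
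$$(k_+b-k_+^*b^*)\cdot(\xi-\xi^*)'\ge(k_+-k_+^*)\,b^*\cdot(\xi-\xi^*)'\ge-Cs^2|\xi-\xi^*|^2.$$
This proves (4.3).

Apply the divergence theorem in the intersection of each cell with $U$. There is no flux through the level sets of $d$, because $Z\cdot\xi=0$. By (4.3), Lemma 5(b) and (3.2), the total flux is
$$\int_{\Sigma\cap U}(Z-Z^*)\cdot n\le C\int_{\Sigma\cap U}s^2|\xi-\xi^*|\le C\mathcal D(u).$$
With (4.1) and (4.2), this gives
$$\int_Us^2\Phi(\rho)\,dx\lesssim Y+\mathcal D(u),\qquad Y:=\int_{U'}f|z|\,dx<\infty.\tag{4.4}$$

**Step 2: estimate of $Y$.** On $U'$ we have $m=s^{1/(p-1)}$. Put $\omega=m\rho/(m+\rho)\le\min(m,\rho)$, so that $f=s\omega/m$. For $0<\eta<1$,
$$f|z|\le\eta f\omega+C\eta^{-1}Q\quad\text{on }U'.\tag{4.5}$$
This is clear if $|z|\le\eta\omega$. Otherwise $|z|/(m+|z|)\ge\eta\omega/(2m)$, and Lemma 5(a) gives
$$Q\gtrsim\frac{s|z|^2}{m+|z|}\ge\frac\eta2f|z|.$$

Along a ray, Lemma 5(b) gives, in $U'$,
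$$1\lesssim u^{q-1}=-\frac{ds}{dt}+\sigma_v\,\xi\cdot z,$$
while $ds/dt=0$ almost everywhere in $U\setminus U'$. On a fixed ray, $f\omega$ is a function of $s$ alone, and $0\le f\omega\le\rho f\le f$. Hence, integrating over the part of the ray in $U$,
$$\Big|\int f\omega\,\frac{ds}{dt}\,dt\Big|\le\rho\Psi(1,\rho)\lesssim\Phi(\rho).$$
Multiplying the preceding inequality by $f\omega$ and integrating over all rays, we get
$$\int_{U'}f\omega\,dx\lesssim X(0)+Y.$$
Insert this into the integral of (4.5) and absorb $Y$. For all sufficiently small $\eta$,
$$Y\lesssim\eta X(0)+\eta^{-1}\mathcal D(u).\tag{4.6}$$

**Step 3: long rays.** If $1/4\le l\le1$ and $t\in I$, then $\sigma(t,W(l,t))\gtrsim1$. By Lemma 5(c), every ray with $l(y)\ge1/4$ therefore satisfies
$$\int_Is^2\,dt+\mathcal D_y\gtrsim1.$$
Multiply by $\Phi(\rho)\lesssim1$ and integrate over these rays. They cover $\partial\Omega_{1/4}$, so
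$$X(1/4)\lesssim\int_Us^2\Phi(\rho)\,dx+\mathcal D(u).$$
Combining this with (4.4), (4.6) and Lemma 4(b) gives
$$X(0)\le C\eta X(0)+C\eta^{-1}\mathcal D(u)+CGP.$$
Fix $\eta$ small, absorb the first term, and take the infimum over $u$. ∎

## 5. The tilt controls the deficit

**Proposition 7.** *Let $\Omega$ be a polytope, in any orthonormal coordinates. Let $A$ be its projection onto $\{x_N=0\}$, and let $g(x')=\max_{x_N}d(x',x_N)$. Then*
$$\int_A\Phi(|\nabla g|)\,dx'\lesssim X(0)\qquad\text{and}\qquad\mathcal D\lesssim X(0).$$

*Proof.* The function $g$ is concave and $1$-Lipschitz, and it vanishes on $\partial A$. It is at most half the length of the vertical chord over $x'$. So the convex set $\{|x_N|<g(x')\}$ lies inside the Steiner symmetral of $\Omega$.

Perimeter is monotone on convex sets and does not increase under Steiner symmetrization. Applying these two facts after the stretching $x_N\mapsto x_N/m$, for any $m>0$, gives
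$$2\int_A\sqrt{|\nabla g|^2+m^2}\le\int_{\partial\Omega}\sqrt{\rho^2+m^2\nu_N^2}\le\int_{\partial\Omega}\sqrt{\rho^2+m^2}.$$
Also $2|A|=\int_{\partial\Omega}|\nu_N|\ge\int_{\partial\Omega}(1-\rho^2)$. Hence
$$2\int_A\big(\sqrt{|\nabla g|^2+m^2}-m\big)\le\int_{\partial\Omega}\big(\sqrt{\rho^2+m^2}-m+m\rho^2\big).$$
Integrating against $m^{2p-3}dm$ on $(0,1)$ proves the first claim.

For the second claim take $u=W(g,d)$, which is Lipschitz and vanishes on $\partial\Omega$. With $w$ and $w'$ evaluated at $\tau=d/g$,
$$\nabla u=g^{a-1}\big[w'\xi+(aw-\tau w')(\nabla g,0)\big].$$
Since $|\xi\cdot(\nabla g,0)|\le\rho|\nabla g|$, it follows that
$$|\nabla u|^2\le g^{2a-2}(1+\rho^2)\big(w'^2+C|\nabla g|^2\big).$$
Therefore $L(u,\nabla u)+Hd^\beta\le\Theta(x',d)+C\rho^2$, where
$$\Theta(x',t)=L\big(W(g,t),W_t(g,t)\big)+Ht^\beta+\big(w'(t/g)^2+C|\nabla g|^2\big)^{p/2}-w'(t/g)^p.$$

The function $\Theta$ is bounded and $0\le1-|\partial_Nd|\le\rho^2$. So $\Theta\le\Theta|\partial_Nd|+C\rho^2$. On each vertical chord, $d$ rises from $0$ to $g$ and falls back to $0$. Thus
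$$\mathcal D(u)\le2\int_A\int_0^g\Theta(x',t)\,dt\,dx'+C\int_\Omega\rho^2.$$
The last integral is $\lesssim X(0)$, because rays have length at most $1$. The first two terms of $\Theta$ integrate to zero over $(0,g)$, because $\mathcal A(1)=-H/(\beta+1)$. With $\alpha=|\nabla g|$, the integral of the remaining terms is at most a constant times
$$\int_0^1(w'+\alpha)^{p-2}\alpha^2\,d\tau\asymp\int_0^1(m+\alpha)^{p-2}\alpha^2m^{p-2}\,dm\asymp\Phi(\alpha).$$
Here we used $w'\asymp(1-\tau)^{1/(p-1)}$, split the integral at $m=\alpha$, and applied (2.1). The first claim now gives $\mathcal D(u)\lesssim X(0)$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Proposition 6 gives $E_p\lesssim\mathcal D/V+G$. Proposition 7, with $e_N$ chosen optimally, gives $\mathcal D/V\lesssim E_p$. By (3.1) and Lemma 4(a),
$$1-(K/\mathcal F)^{\beta/p}\asymp G+E_p.$$
Since $K\le\mathcal F\le(\pi_{p,q}/2)^p$, the left side is comparable to $\mathcal F/K-1$. ∎

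**Proof of Corollary 2.** John's theorem gives $V\asymp a_1\cdots a_N$ and $P\asymp a_2\cdots a_N$. Hence
$$\varepsilon\asymp\frac{a_1}{(a_2\cdots a_N)^{1/(N-1)}}\le\theta.\tag{6.1}$$
For a unit vector $e'$, the integral $\int_{\partial\Omega}|\nu\cdot e'|$ is twice the area of the projection of $\Omega$ along $e'$. Write $\rho_e=\sqrt{1-(\nu\cdot e)^2}$.

If $e$ is the direction of the shortest axis, summing over the other axes gives $\int_{\partial\Omega}\rho_e\lesssim\theta P$. So $E_p\lesssim\theta$.

For arbitrary $e$, choose a unit vector $e'\perp e$ in the span of the two shortest axes. The width of $\Omega$ in direction $e'$ is at most $2Na_2$, so
$$\int_{\partial\Omega}\rho_e\ge\int_{\partial\Omega}|\nu\cdot e'|\ge\frac V{Na_2}\gtrsim\theta P.$$
Jensen's inequality for $\Phi$ gives $E_p\gtrsim\phi_p(\theta)$. Now Theorem 1 and Lemma 4(a) give (1.2), and (6.1) gives (1.3).

For optimality, consider the double cones
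$$C_\alpha=\{|x_N|<1-\alpha|x'|\},\qquad0<\alpha<1.$$
They are tangential, with $\theta\asymp\varepsilon\asymp\alpha$ and $|\nu'|\le\alpha$. Thus $\mathcal F(C_\alpha)/K-1\asymp\phi_p(\alpha)$, so $\phi_p$ is optimal.

Next fix $0<\eta\le1/2$ and let $\alpha\to0$ in $C_\alpha\cap\{|x_N|<1-\eta\}$. Then $E_p\to0$, $r\to1-\eta$, $R\to1-\eta^N$, and
$$\frac{N+1}V\int d\ \longrightarrow\ \frac{N+1}{1-\eta^N}\int_0^{1-\eta}\big((1-t)^N-\eta^N\big)dt\ \ge\ 1-(N+1)\eta^N.$$
So $\limsup(\mathcal F/K-1)\lesssim\eta^N$, whereas $\lim(1-r/R)\ge\eta/2$. Hence the exponent $N$ is optimal. ∎

## 7. Proof of Theorem 3

Let $p>3/2$. Since $aw-\tau w'>0$, we have $J>\kappa$.

### Upper bound

On $C_\alpha$ put $g=1-\alpha|x'|$, so that $d=(g-|x_N|)/\sqrt{1+\alpha^2}$. Take $u=W(g,g-|x_N|)$. With $b=aw+(1-\tau)w'$,
$$\mathcal D(u)=2\left[\frac1p\int_0^1\big((w'^2+\alpha^2b^2)^{p/2}-w'^p\big)d\tau+\frac\kappa\beta\big((1+\alpha^2)^{-\beta/2}-1\big)\right]\int g_+^{\beta+1}dx'.$$
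By dominated convergence, this equals $\alpha^2(J-\kappa+o(1))\int g_+^{\beta+1}$. Also
$$H\int d^\beta=\Big(\frac{2\kappa}\beta+o(1)\Big)\int g_+^{\beta+1}.$$
For a tangential body, (3.1) takes the scale-invariant form $1-(K/\mathcal F)^{\beta/p}=\mathcal D/(H\int d^\beta)$. Hence
$$\mathcal F(C_\alpha)\le K\big(1+\Lambda\alpha^2+o(\alpha^2)\big).$$
Since $\varepsilon(C_\alpha)$ is continuous in $\alpha$ and $\varepsilon(C_\alpha)/\alpha\to1$, the upper bound follows.

### Lower bound

Take a sequence of sets $\Omega$, with the index suppressed, such that $R=1$ and $\varepsilon=\varepsilon(\Omega)\to0$. Then $P=2\omega_{N-1}\varepsilon^{1-N}$. We may assume that the sets are polytopes and that $\varepsilon^{-2}(\mathcal F/K-1)$ has a finite limit. We must show that this limit is at least $\Lambda$.

We pass to subsequences freely, and constants may now depend on the sequence. By (3.1), we may assume that $\varepsilon^{N-3}\mathcal D$ has a finite limit. Choose $0\le u\in C_c^\infty(\Omega)$ with $\varepsilon^{N-3}(\mathcal D(u)-\mathcal D)\to0$.

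**Step 1: the limit shape.** By (1.2), $\theta\lesssim\varepsilon$. Since $a_1\asymp1$, (6.1) then forces $a_2\asymp\dots\asymp a_N\asymp1/\varepsilon$.

Use the coordinates of Proposition 6 and put $\zeta=\varepsilon x'$. From now on, volume integrals are taken with respect to $d\zeta\,dx_N$, while $\nabla u$ and $\xi$ remain gradients in $x$. By Blaschke's selection theorem, the rescaled sets converge to a convex body with interior
$$\Omega_\infty=\{(\zeta,x_N):\zeta\in A_\infty,\ |x_N-\mu(\zeta)|<\gamma(\zeta)\}.$$
Let $\delta$ be the vertical distance to $\partial\Omega$, and let $\delta_\infty=\gamma-|x_N-\mu|$.

Over compact subsets of $A_\infty$, the upper and lower boundary functions converge uniformly and are uniformly Lipschitz in $\zeta$. Hence $\rho=O(\varepsilon)$ on all rays that meet the cylinder over such a compact set. We also have
$$\sqrt{1-\rho^2}\;\delta\le d\le\delta,\tag{7.1}$$
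because the vertical distance to the hyperplane of the nearest facet is $d/|\xi_N|$. So $d\to\delta_\infty$ locally uniformly. By concavity, $\xi'/\varepsilon=\nabla_\zeta d$ converges almost everywhere to $\nabla_\zeta\delta_\infty=\nabla\gamma\pm\nabla\mu$. The two signs correspond to the upper and lower halves of $\Omega_\infty$.

Proposition 6 gives $X(0)\le C\varepsilon^2P$, and therefore
$$\int\rho^2\le C\varepsilon^2.\tag{7.2}$$
By Proposition 7, the functions $\max_{x_N}d$, extended by zero, are bounded in $H^1(\mathbb R^{N-1})$ as functions of $\zeta$. They converge almost everywhere to $\gamma1_{A_\infty}$. So $\gamma\in H_0^1(A_\infty)$.

Since $M\asymp G\to0$, we have
$$2\int(\gamma-t)_+\,d\zeta=\frac{2\omega_{N-1}}N(1-t)^N\qquad(0\le t\le1).$$
Thus $\gamma$ is equimeasurable with $(1-|\zeta|)_+$. The Pólya–Szegő inequality for $\gamma^{(\beta+3)/2}$, and the identity $H_0V(1-G_\beta)=H\int_\Omega d^\beta dx$, give respectively
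$$\int\gamma^{\beta+1}|\nabla\gamma|^2d\zeta\ge\int\gamma^{\beta+1}d\zeta,\qquad\varepsilon^{N-1}H_0V\to\frac{2\kappa}\beta\int\gamma^{\beta+1}d\zeta.\tag{7.3}$$

**Step 2: localization.** Fix $\psi\in C_c^\infty(A_\infty)$ with $0\le\psi\le1$, and put $\mathcal L=L(u,\nabla u)+Hd^\beta$. The point $\hat\zeta=\zeta-\varepsilon d\,\xi'$ is constant along each ray. Since every $\mathcal D_y\ge0$,
$$\varepsilon^{N-1}\mathcal D(u)\ge\int\psi(\hat\zeta)\,\mathcal L.$$

On a ray of length $l$, the Hölder and Young inequalities give
$$\int_0^lu^q\,dt\le\frac1{2p}\int_0^l|\nabla u|^p\,dt+Cl^{\beta+1}.$$
Consequently $\int_0^l|\mathcal L|\,dt\lesssim l^{\beta+1}+\mathcal D_y$. On the rays that meet the cylinder over $\operatorname{supp}\psi$,
$$|\psi(\zeta)-\psi(\hat\zeta)|\le\varepsilon l\rho\,|\nabla\psi(\hat\zeta)|+O(\varepsilon^4)=O(\varepsilon^2),$$
where the $O$-terms depend on $\psi$. On all other rays this difference vanishes.

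Using $l^{\beta+2}\le2\int_0^lt\,dt$, then Cauchy–Schwarz and (7.2), we find
$$\int|\psi(\zeta)-\psi(\hat\zeta)|\,|\mathcal L|\le C\varepsilon\int \rho\,|\nabla\psi(\hat\zeta)|\,d(x)+O(\varepsilon^4)\le C\varepsilon^2\big(\|\gamma\nabla\psi\|_{L^2}+o(1)\big),$$
with $C$ independent of $\psi$.

Next, (7.1) and dominated convergence give
$$\liminf\varepsilon^{-2}H\int\psi\,(d^\beta-\delta^\beta)\ge-\frac{\beta H}2\int\psi\,\delta_\infty^\beta|\nabla_\zeta\delta_\infty|^2=-\kappa\int\psi\gamma^{\beta+1}\big(|\nabla\gamma|^2+|\nabla\mu|^2\big)d\zeta.$$
Setting $\mathcal T=\int\psi(\zeta)\big(L(u,\nabla u)+H\delta^\beta\big)$, we have shown that
$$\varepsilon^{N-3}\mathcal D(u)\ge\varepsilon^{-2}\mathcal T-\kappa\int\psi\gamma^{\beta+1}\big(|\nabla\gamma|^2+|\nabla\mu|^2\big)d\zeta-C\|\gamma\nabla\psi\|_{L^2}-o(1).\tag{7.4}$$

**Step 3: vertical chords.** Apply Lemma 5 to the two halves of each vertical chord. In this step $m$, $z$ and $Q$ refer to these segments. Thus $m=m(\delta,u)$, and the horizontal part of $z$ is $\varepsilon\nabla_\zeta u$.

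By Lemma 5(a) and (7.4),
$$0\le\int\psi Q\le\mathcal T=O(\varepsilon^2).$$
Along a subsequence, the deficits of almost all half-chords over $\{\psi>0\}$ tend to zero. By Lemma 5(c), $u\to u_\infty:=W(\gamma,\delta_\infty)$ almost everywhere there.

Fix an open set $\mathcal O\Subset\{\psi>0,\ 0<\delta_\infty<\gamma\}$. On $\mathcal O$, the function $m_\infty=W_t(\gamma,\delta_\infty)$ is bounded away from zero. Fix a small $\eta>0$. The truncations of $u-u_\infty$ at levels $\pm\eta$ tend to zero in $L^1(\mathcal O)$. Hence
$$1_{\{|u-u_\infty|<\eta\}}\nabla_\zeta u\to\nabla_\zeta u_\infty\quad\text{in distributions on }\mathcal O.$$

Where $|u-u_\infty|<\eta$ and $|z|>\eta$, we have $|\nabla_\zeta u|\le|z|/\varepsilon\le C_{\eta,\mathcal O}\,Q/\varepsilon$. So this part has $L^1$ norm $O(\varepsilon)$.

On the remaining set $\mathcal O'=\mathcal O\cap\{|u-u_\infty|<\eta,\ |z|\le\eta\}$, Taylor's formula gives, for small $\varepsilon$,
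$$Q\ge\big(\tfrac12-C_{\mathcal O}\,\eta\big)\,m_\infty^{p-2}\,\varepsilon^2|\nabla_\zeta u|^2.$$
Here we used that the Hessian of $\frac1p|\cdot|^p$ at $\pm m_\infty e_N$ is $m_\infty^{p-2}\operatorname{diag}(1,\dots,1,p-1)$.

It follows that $1_{\mathcal O'}\nabla_\zeta u$ converges weakly to $\nabla_\zeta u_\infty$ in $L^2(\mathcal O)$. Use lower semicontinuity, let $\eta\to0$, and then let $\mathcal O$ exhaust $\{\psi>0,\ 0<\delta_\infty<\gamma\}$. Since
$$\nabla_\zeta u_\infty=(W_c+W_t)\nabla\gamma\pm W_t\nabla\mu,$$
the cross terms cancel between the two halves of each chord. We obtain
$$\liminf\varepsilon^{-2}\mathcal T\ge\frac12\int\psi\,m_\infty^{p-2}|\nabla_\zeta u_\infty|^2=\int\psi\gamma^{\beta+1}\big(J|\nabla\gamma|^2+\kappa|\nabla\mu|^2\big)d\zeta.\tag{7.5}$$

**Step 4: conclusion.** The terms containing $\nabla\mu$ in (7.4) and (7.5) cancel, leaving
$$\lim\varepsilon^{N-3}\mathcal D\ge(J-\kappa)\int\psi\gamma^{\beta+1}|\nabla\gamma|^2d\zeta-C\|\gamma\nabla\psi\|_{L^2}.$$
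Choose cutoffs $\psi_j$ equal to $1$ where $\operatorname{dist}(\zeta,\partial A_\infty)\ge1/j$, with $|\nabla\psi_j|\le Cj$. Since $\gamma\in H_0^1(A_\infty)$, Hardy's inequality shows that $\gamma/\operatorname{dist}(\cdot,\partial A_\infty)\in L^2$. Hence $\|\gamma\nabla\psi_j\|_{L^2}\to0$. With (7.3), this gives
$$\lim\ \varepsilon^{-2}\frac{\mathcal D}{H_0V}\ge\frac\beta2\Big(\frac J\kappa-1\Big).$$
Since $G_\beta\ge0$, (3.1) yields $\lim\varepsilon^{-2}(\mathcal F/K-1)\ge\Lambda$. ∎
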